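\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\cbar{\overline{\mathbb C}}
\def\ep{\varepsilon}
\def\de{\delta}
\def\g{\gamma}
\def\G{\Gamma}
\def\la{\lambda}
\def\P{\mathcal P}
\def\J{\mathcal J}
\def\N{\mathcal N}
\def\H{\mathcal H}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\smm{\smallsetminus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rat}{Rat}

\begin{document}

\begin{center}{\Large\bf Topological perturbations of rational maps}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Thurston's theorem, and its extension by Cui and Tan to infinite critical orbits, decide whether one given branched covering is equivalent to a rational map. They do not tell where that rational map lies, and their hypothesis is hard to check.

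We show that both difficulties disappear near a rational map $g$ satisfying the topological Collet--Eckmann condition, Latt\`es and power maps aside. For a branched covering that is uniformly close to $g$ and holomorphic near its attracting cycles, the only possible obstruction is a degenerate Levy cycle, and the rational realization is close to $g$. Nothing is assumed on the size of the postcritical set or on the dilatation of the perturbation.

It follows that Thurston's realization is continuous in the uniform topology, that the hyperbolic components from which $g$ is accessible are described by paths of topological maps, and that hyperbolic components near $g$ are uniformly small when $g$ has no Fatou set.
\end{abstract}

Subject class [2020]: Primary 37F20; Secondary 37F34, 37F46.

\section{Introduction}

Thurston's theorem \cite{DH} characterizes postcritically finite rational maps among branched coverings of the sphere. Cui and Tan \cite{CT1}, and by another method Zhang and Jiang \cite{ZJ}, extended it to all sub-hyperbolic maps. In \cite{CT1} this is presented as the beginning of a program on bifurcations: one should describe the perturbations of a rational map $g$ by topological means, realize them by rational maps, and so find the hyperbolic components from which $g$ can be reached.

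The characterization alone is not enough for this. One has to prove that the perturbed covering is unobstructed, and there are infinitely many multicurves to exclude. One has also to prove that its realization is close to $g$. Here Teichm\"uller theory gives no direct help, since the postcritical set changes with the perturbation and may become dense.

These two problems have been solved for particular perturbations. Cui and Tan \cite{CT2} treated the plumbing of parabolic points. Rivera-Letelier \cite{RL} proved that Thurston's algorithm converges for certain quasi-regular perturbations of backward contracting maps, and deduced a connecting lemma. Gao, Yang and Zeng \cite{GYZ} showed that the quasi-conformal deformations of a sub-hyperbolic map on the boundary of a hyperbolic component stay on that boundary. See also Luo \cite{Lu} for the main hyperbolic component of polynomials. For topological polynomials the first problem has a general answer, due to Berstein and Levy (see \cite{BFH}): every obstructed map has a degenerate Levy cycle.

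In this paper we solve both problems for \emph{arbitrary} uniformly small perturbations of a large class of rational maps, which may have recurrent or dense critical orbits. The result plays the role that the hyperbolic Dehn filling theorem plays for $3$-manifolds: all sufficiently long ways of closing up the critical orbits are realized, and the realizations converge to the original map.

\medskip
{\noindent\bf Statements}

Branched coverings have degree $d\ge2$. They preserve the orientation, and so do homeomorphisms. Distances, diameters and balls $B(x,r)$ refer to the spherical metric. For maps of $\cbar$ we set $\dist(F,G)=\sup_z\dist(F(z),G(z))$ and $\|\phi\|=\dist(\phi,id)$. We write $\Rat_d$ for the space of rational maps and $\M_d$ for its quotient by M\"obius conjugation. ``Attracting'' includes ``superattracting''.

We follow the terminology of \cite{CT1}. Let $\P_G$ be the closure of the forward orbits of the critical values of $G$, and $\P'_G$ its accumulation set. The covering $G$ is a {\bf sub-hyperbolic semi-rational map} if $\P'_G$ is finite, $G$ is holomorphic near $\P'_G$, and the cycles in $\P'_G$ are attracting. Postcritically finite maps are included. Such a map is {\bf c-equivalent} to a rational map $f$ if $\phi\circ G=f\circ\psi$ for two homeomorphisms that are holomorphic on a neighborhood $U$ of $\P'_G$ and isotopic rel $\P_G\cup\overline U$. We call $G$ \emph{Euclidean} if it is postcritically finite and its orbifold has signature $(2,2,2,2)$. This never happens if $G$ has a periodic critical point.

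A rational map $g$ is {\bf admissible} if it satisfies the topological Collet--Eckmann condition (see \S\ref{expansion}), and is neither a Latt\`es map nor conjugate to $z^{\pm d}$. With these exceptions, all sub-hyperbolic, semi-hyperbolic and Collet--Eckmann maps are admissible \cite{PRS}. The admissible maps with Julia set $\cbar$ have positive Lebesgue measure in $\Rat_d$ \cite{As}.

A {\bf trap} for $g$ is a union $V$ of Jordan discs with disjoint closures, one around each attracting periodic point, such that $g(\overline V)\subset V$. It can be chosen arbitrarily small, and it is empty if $g$ has no attracting cycle. Once $g$ and $V$ are fixed we set
$$\N_\de=\{G\text{ branched covering}\ |\ \dist(G,g)<\de,\ G\text{ is holomorphic on }V\}.$$

\begin{theorem}\label{main}
Let $g$ be an admissible rational map with trap $V$. For every $\ep>0$ there is $\de>0$ such that every sub-hyperbolic semi-rational map $G\in\N_\de$ has the following properties.
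\begin{enumerate}
\item[(a)] Assume that $G$ is not Euclidean. Then $G$ is c-equivalent to a rational map if and only if it has no degenerate Levy cycle. It has none if each cycle of $\P_G$ outside $V$ contains a critical point.
\item[(b)] If $G$ is c-equivalent to a rational map $f$, then after a M\"obius conjugation $\dist(f,g)<\ep$, and the equivalence can be realized by homeomorphisms $\ep$-close to the identity.
\end{enumerate}
\end{theorem}

For instance, let $g$ be admissible with Julia set $\cbar$. Push its critical orbits slightly, in any way, so that each one lands on a periodic critical point. The result is always equivalent to a rational map near $g$, whose critical orbits shadow the prescribed ones.

The center of the perturbation need not be holomorphic. In the next statement the postcritical sets of $G$ and $G_0$ are unrelated.

\begin{theorem}[Continuity of the characterization]\label{continuity}
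Let $G_0$ be a sub-hyperbolic semi-rational map, c-equivalent to a rational map $g$ that is neither a Latt\`es map nor conjugate to $z^{\pm d}$. Assume that $G_0$ is holomorphic on an open set $V_0$ containing $\P'_{G_0}$ and all the periodic critical orbits. For every $\ep>0$ there is $\de>0$ with the following property. Let $G$ be a non-Euclidean sub-hyperbolic semi-rational map, holomorphic on $V_0$, with $\dist(G,G_0)<\de$ and without degenerate Levy cycles. Then $G$ is c-equivalent to a rational map $\ep$-close to $g$.
\end{theorem}

We now come to the question of \cite{CT1} on adjacent hyperbolic components. An admissible map without attracting cycles has only repelling cycles, so it lies in the closure of no hyperbolic component. Assume $V\ne\emptyset$, and let $\H_\de$ be the set of $G\in\N_\de$ all of whose critical orbits enter $V$, with the uniform topology. No multicurve appears in this definition.

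\begin{theorem}[Bifurcations]\label{bifurcation}
Let $g$ be admissible with trap $V\neq\emptyset$, and let $\de$ be small. Every $G\in\H_\de$ is c-equivalent to a hyperbolic rational map, whose class we denote by $\Theta(G)\in\M_d$. The map $\Theta$ is continuous, and $\Theta(G)\to[g]$ as $G\to g$. For a hyperbolic component $H\subset\M_d$:
\begin{enumerate}
\item[(a)] $[g]\in\overline H$ if and only if $g$ is a uniform limit of maps in $\Theta^{-1}(H)$;
\item[(b)] $H$ contains a path converging to $[g]$ if and only if $\H_\de$ contains a path converging to $g$ that meets $\Theta^{-1}(H)$.
\end{enumerate}
\end{theorem}

Przytycki and Rohde \cite{PR} and Ha\"\i ssinsky \cite{Ha} proved rigidity theorems for maps topologically conjugate to $g$. Our method shows that an approximate conjugacy is enough. The map $f$ below is an arbitrary rational map.

\begin{theorem}[Stable rigidity]\label{rigidity}
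Let $g$ be admissible with trap $V$. For every $\ep>0$ there is $\de>0$ with the following property. Let $f$ be a rational map and $h$ a homeomorphism of $\cbar$, holomorphic on $V$, such that $\dist(h^{-1}\circ f\circ h,g)<\de$. Then $f$ is M\"obius conjugate to a map $\ep$-close to $g$.
\end{theorem}

\begin{corollary}\label{small}
(a) Let $g$ be admissible with Julia set $\cbar$. Every neighborhood $\mathcal U$ of $[g]$ in $\M_d$ contains a neighborhood $\mathcal U'$ such that each topological conjugacy class, and each hyperbolic component, that meets $\mathcal U'$ is contained in $\mathcal U$. In particular all hyperbolic components that come near $[g]$ are bounded.

(b) For $f$ in a residual subset of the support of the bifurcation measure in $\Rat_d$, every rational map topologically conjugate to $f$ is M\"obius conjugate to $f$.
\end{corollary}

Boundedness theorems for hyperbolic components usually rest on the topology of the Julia set, as in the work of Dudko and Luo \cite{DL} on McMullen's conjecture. In (a) nothing is assumed on the component.

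\medskip
The proofs go through one statement, Theorem \ref{algorithm}: for $G$ near $g$, Thurston's algorithm eventually stays near the identity, whatever its initial condition. The strategy is as follows.
\begin{enumerate}
\item A long run of the algorithm that stays \emph{moderately} close to the identity must end \emph{very} close to it (Proposition \ref{window}). This is the core of the work. It is a rigidity theorem for non-autonomous sequences of rational maps.
\item Step 1 is a barrier. The orbit of the identity cannot cross it, and by connectedness no other orbit can remain outside it (\S\ref{barrier}).
\item Starting the algorithm from a structure in which an obstruction is very short shows that the obstruction bounds small discs. It is then a Levy cycle (Proposition \ref{levy}).
\item Starting the algorithm from the rational realization shows that the realization is near $g$ (\S\ref{proofmain}).
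\end{enumerate}
We measure the algorithm in the uniform distance on the sphere and not in a Teichm\"uller distance. This is why the estimates do not depend on $\P_G$.

\medskip
{\noindent\bf Remarks.} The results do not cover parabolic maps, and Theorem \ref{main} is false for them. Let $F_q$ be the formal mating of $z^2+c_q$ with $z^2+\overline{c_q}$, where $c_q$ is the center of the $1/q$-satellite of the main cardioid. Both critical points of $F_q$ are periodic, and $F_q$ is obstructed \cite{Ta}. As $q\to\infty$ the maps $F_q$ converge to the formal mating of $z^2+1/4$ with itself. Collapsing its rays gives $z+1/z$, so suitable topological conjugates of the $F_q$ converge uniformly to $z+1/z$. See also Epstein's examples of discontinuity of mating, described in \cite[\S3.5]{Ju}.

Theorem \ref{rigidity} clearly fails for flexible Latt\`es maps. Power maps are excluded only so that $\P_g$ has three points. The constant $\de$ comes from a compactness argument and is not effective.

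\medskip
{\noindent\bf Organization}. In \S\ref{algo} we state Theorem \ref{algorithm}. Assuming it, we prove Theorem \ref{main} in \S\ref{obstructions} and the other results in \S\ref{applications}. In \S\ref{barrier} we reduce Theorem \ref{algorithm} to Proposition \ref{window}, which is proved in \S\ref{core}. The appendix contains a distortion lemma.

\section{Thurston's algorithm near an admissible map}\label{algo}

Fix an admissible map $g$, with Julia set $\J$ and trap $V$.

\subsection{Expansion}\label{expansion}

For $z\in\J$ let $W_n(z,s)$ be the component of $g^{-n}(B(g^n(z),s))$ containing $z$. The topological Collet--Eckmann condition has many equivalent forms \cite{PRS}. One is that $\diam W_n(z,r)$ decays exponentially, uniformly in $z$, for some $r>0$. We use only the following consequences, all in \cite{PRS}. The map $g$ has no indifferent cycle, its Fatou set is the union of the attracting basins, and there are $r>0$ and $D\ge1$ such that:
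\begin{enumerate}
\item[(E)] $\sup_{z\in\J}\diam W_n(z,r)\to0$ as $n\to\infty$;
\item[(C)] every $z\in\J$ has infinitely many \emph{good times}, i.e.\ integers $n$ such that $g^n:W_n(z,r)\to B(g^n(z),r)$ has degree at most $D$.
\end{enumerate}
Both properties persist when $r$ decreases. By (E), all the $W_n(z,r)$ are as small as we like once $r$ is small. The components of the $g$-preimage of a small simply connected domain are simply connected. So we may assume that every $W_n(z,r)$ is simply connected and has diameter at most $1/10$.

For small $\de$, each $G\in\N_\de$ satisfies $G(\overline V)\subset V$. By the Schwarz lemma it has one attracting cycle in each cycle of discs of $V$. We denote by $\A_G$ the union of these cycles. It attracts $\overline V$ uniformly, and its distance to $\partial V$ is bounded below independently of $G$.

\subsection{The algorithm}

Fix three distinct points $a_1,a_2,a_3$ that are not critical for $g$. A homeomorphism is \emph{normalized} if it fixes them. By the uniformization theorem, every branched covering can be written uniquely as $R\circ\psi$, with $R$ rational and $\psi$ a normalized homeomorphism.

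\medskip
{\noindent\bf Definition 1}. A {\bf Thurston sequence} of $G$ is a finite or infinite sequence $\phi_0,\phi_1,\ldots$ of normalized homeomorphisms such that each $R_k=\phi_k\circ G\circ\phi_{k+1}^{-1}$ is rational.

\medskip
The sequence is determined by $\phi_0$. If $G\in\N_\de$ and $\phi_k$ is holomorphic on $V$, so is $\phi_{k+1}$. If $\phi_0$ is holomorphic near $\A_G$, then $\phi_k$ is holomorphic on $V$ for all large $k$. We do not require $G$ to be quasi-regular, so $\phi_1$ need not be quasi-conformal even if $\phi_0$ is.

\begin{theorem}\label{algorithm}
For every $\ep>0$ there is $\de>0$ with the following property. Let $G\in\N_\de$, and let $(\phi_k)$ be a Thurston sequence of $G$ such that $\phi_0$ is quasi-conformal and is holomorphic near $\A_G$. Then $\|\phi_k\|\le\ep$ for all sufficiently large $k$.
\end{theorem}

There is no condition here on the critical orbits of $G$, and $G$ may be obstructed.

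\section{Obstructions near an admissible map}\label{obstructions}

\subsection{Multicurves and Levy cycles}

Let $\P\supset\P_G$ be a closed set with $G(\P)\subset\P$. A \emph{multicurve} $\G$ is a finite family of disjoint Jordan curves in $\cbar\smm\P$, mutually non-homotopic there, each having at least two points of $\P$ on both sides. Its transition matrix $W_\G$ has entries
$$(W_\G)_{\g\g'}=\sum_\alpha\frac1{\deg(G:\alpha\to\g')},$$
where $\alpha$ runs over the components of $G^{-1}(\g')$ homotopic to $\g$ in $\cbar\smm\P$. We write $\la(\G)$ for its leading eigenvalue. A multicurve with $\la(\G)\ge1$ contains one that has the same property and an irreducible matrix.

A {\bf degenerate Levy cycle} is a multicurve formed by the boundaries of disjoint discs $D_i$, $i\in\mathbb Z/p$, such that for each $i$ some component $D_i'$ of $G^{-1}(D_{i+1})$ is mapped homeomorphically onto $D_{i+1}$, has its boundary homotopic to $\partial D_i$, and satisfies $D'_i\cap\P=D_i\cap\P$. Its eigenvalue is at least $1$. Unless another set is specified, $\P=\P_G$.

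We use the characterization theorem in the following form.

\begin{theorem}[\cite{DH}, \cite{CT1}; \cite{Mc} for the necessity]\label{CT}
A non-Euclidean sub-hyperbolic semi-rational map is c-equivalent to a rational map if and only if $\la(\G)<1$ for every multicurve $\G$. The rational map is then unique up to M\"obius conjugation.
\end{theorem}

\begin{lemma}\label{discs}
(1) For every $s>0$ there is $s'>0$ with the following property. If $\dist(G,g)<s'$, and $\Delta$ is a Jordan disc of diameter less than $s'$ with no critical value of $G$ on its boundary, then each component of $G^{-1}(\Delta)$ is a Jordan disc of diameter less than $s$.

(2) There is $b>0$ such that, for $G$ close enough to $g$, the set $\P_G$ contains three points at mutual distance at least $b$.
\end{lemma}

\begin{proof}
(1) Let $U$ be a component. It is connected and $\diam g(U)\le 3s'$, so $U$ lies in a small ball. If $U$ were not a disc, one of its complementary components would lie in this ball and would contain a component of $G^{-1}(\cbar\smm\overline\Delta)$. The image of the ball would then contain $\cbar\smm\overline\Delta$. This is impossible, as that image is small.

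(2) Let $c$ be a critical point of $g$, let $\Delta$ be a small disc around $g(c)$, and let $G$ be very close to $g$. By (1), the component of $G^{-1}(\Delta)$ containing $c$ is a small disc. It is mapped with degree at least $2$, by the homotopy invariance of the topological degree near $c$. So it contains a critical point of $G$. Thus each point $g^j(c)$, $j\ge 1$, is approximated by points of $\P_G$ as $G\to g$. There are at least three such points, since $g$ is not conjugate to $z^{\pm d}$.
\end{proof}

A Jordan curve in $\cbar\smm\P$ cuts $\P$ into two parts, which depend only on its homotopy class. By (2), at most one of them has diameter less than $b$. If there is one we call it the \emph{small part}.

\subsection{Obstructions are Levy cycles}

\begin{proposition}\label{levy}
There is $\de>0$ with the following property. Let $G\in\N_\de$, let $\P\supset\P_G$ be closed and forward invariant, and let $\G$ be a multicurve in $\cbar\smm\P$ with irreducible matrix and $\la(\G)\ge1$. Then $\G$ is homotopic to a degenerate Levy cycle whose discs have diameter less than $b$ and contain no point of $\P\cap\A_G$.
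\end{proposition}

\begin{proof}
Take $s<b$ small, $s'<s$ as in Lemma \ref{discs}, and $\ep<s'/3$ small compared with the distance from $\A_G$ to $\partial V$. Take $\de<s'$ as in Theorem \ref{algorithm}.

{\bf 1. The curves bound small discs.} Let $v$ be an eigenvector of $W_\G$ for $\la(\G)$, with all entries at least $1$. Choose disjoint smooth closed annuli $A_\g\subset\cbar\smm(\P\cup\A_G)$ homotopic to the curves $\g\in\G$. Given $M>0$, stretch them to get a normalized quasi-conformal map $\phi_0$, holomorphic off the annuli, such that $\phi_0(A_\g)$ has modulus at least $Mv_\g$. Let $(\phi_k)$ be its Thurston sequence. Choose $k=k(M)$ so large that $\|\phi_k\|\le\ep$ and $\phi_k$ is holomorphic on $V$.

The components of $G^{-k}(\bigcup A_{\g'})$ are disjoint annuli in $\cbar\smm\P$. The map $\phi_0\circ G^k\circ\phi_k^{-1}$ is holomorphic. So the $\phi_k$-images of the components homotopic to $\g$ have total modulus at least $M(W_\G^kv)_\g\ge M$. By the Gr\"otzsch inequality, the annulus that they span has modulus at least $M$. Hence one of its two complementary discs has diameter at most $\omega(M)$, where $\omega(M)\to0$ as $M\to\infty$. Let $D_\g$ be the $\phi_k$-preimage of the interior of this disc.

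For large $M$ we have $\diam D_\g\le3\ep$. The curves $\partial D_\g$ are disjoint and homotopic to the curves $\g$, and we use them as representatives. The set $\P_\g=D_\g\cap\P$ is the small part of $\g$. So it does not depend on $M$, and
\begin{equation}\label{tiny}
\diam\phi_{k(M)}(\P_\g)\le\omega(M).
\end{equation}

{\bf 2. The discs avoid $\P\cap\A_G$.} Suppose $a\in\P_\g\cap\A_G$, and let $a'$ be another point of $\P_\g$. The two points lie in one component of $V$. On that component the maps $\phi_{k(M)}$ are univalent and $\ep$-close to the identity, so any limit as $M\to\infty$ is univalent. Such a limit separates $a$ from $a'$, which contradicts \eqref{tiny}.

{\bf 3. The discs form a Levy cycle.} This is the argument used for topological polynomials \cite{BFH}. Write $\g\to\g'$ if a component of $G^{-1}(\g')$ is homotopic to $\g$. By Lemma \ref{discs}, such a component bounds a component $D'_\g$ of $G^{-1}(D_{\g'})$, which is a disc of diameter less than $b$. Therefore $D'_\g\cap\P=\P_\g$. Note that two small discs with disjoint boundaries are disjoint or nested.

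Call $\g$ innermost if $D_\g$ contains no other curve of $\G$. We claim that if $\g\to\g'$ and $\g'$ is innermost, then so is $\g$. Otherwise there is $\beta\in\G$ with $\emptyset\ne\P_\beta\subsetneq\P_\g$. By irreducibility $\beta\to\beta'$ for some $\beta'$. The corresponding preimage discs meet, so $D'_\beta\subsetneq D'_\g$. It follows that $\beta'\ne\g'$ and $D_{\beta'}\subset D_{\g'}$, a contradiction.

By irreducibility all the curves are innermost. So the discs $D_\g$ are disjoint, and so are the components of their preimages. Each $\g$ is therefore homotopic to exactly one component of $G^{-1}(\G)$. Hence $W_\G$ is the matrix of a cyclic permutation with weights $1/d_1,\ldots,1/d_p$, where the $d_i$ are the degrees on the discs $D'_\g$. As $\la(\G)\ge1$, all the $d_i$ equal $1$.
\end{proof}

\subsection{Proof of Theorem \ref{main} using Theorem \ref{algorithm}}\label{proofmain}

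(a) The equivalence follows from Theorem \ref{CT} and Proposition \ref{levy}.

Suppose that $G$ has a degenerate Levy cycle. By Proposition \ref{levy} it has one whose discs $D_i$ avoid $\P_G\cap\A_G$. The set $\P_G\cap\bigcup D_i$ is non-empty, compact and forward invariant. Every orbit in $\P_G$ converges to a cycle, so this set contains a cycle. That cycle is not in $\A_G$, hence lies outside $V$. It contains no critical point, because $G$ is injective on each $D_i'$. This proves the last assertion.

(b) Let $(\phi,\psi)$ be a c-equivalence from $G$ to $f$. Choose a small neighborhood $U$ of $\P'_G$, bounded by smooth curves, with $G(\overline U)\subset U$ and with $\phi$ holomorphic near $\overline U$. The set $(\P_G\cup\A_G)\smm U$ is finite. So $\phi$ is isotopic rel $\P_G\cup\overline U$ to a quasi-conformal map $\chi_0$ that is holomorphic near $\A_G$. Lifting the isotopies gives homeomorphisms $\chi_k$ such that every pair $(\chi_k,\chi_{k+1})$ is a c-equivalence from $G$ to $f$.

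Let $M_k$ be the M\"obius map for which $\phi_k=M_k\circ\chi_k$ is normalized. Then $(\phi_k)$ is a Thurston sequence. Apply Theorem \ref{algorithm} with some $\ep'$ much smaller than $\ep$, and fix $k$ such that $\|\phi_k\|,\|\phi_{k+1}\|\le\ep'$.

As $\chi_k=\chi_{k+1}$ on $\P_G$, the M\"obius map $T=M_k\circ M_{k+1}^{-1}$ sends $\phi_{k+1}(x)$ to $\phi_k(x)$ for each $x\in\P_G$. By Lemma \ref{discs}(2), it moves three points at mutual distance at least $b-2\ep'$ by at most $2\ep'$. So $\|T\|$ tends to $0$ with $\ep'$. The pair $(\phi_k,T\circ\phi_{k+1})$ is a c-equivalence from $G$ to
$$M_k\circ f\circ M_k^{-1}=\phi_k\circ G\circ(T\circ\phi_{k+1})^{-1}.$$
For small $\ep'$ and $\de$, this pair is $\ep$-close to the identity and this map is $\ep$-close to $g$.\qed

\section{Continuity, bifurcations and rigidity}\label{applications}

\subsection{Proof of Theorem \ref{continuity}}

The map $g$ is sub-hyperbolic, hence admissible. Its attracting cycles correspond to the cycles in $\P'_{G_0}$ and to the periodic critical orbits of $G_0$. The following lemma is a form of a theorem of Rees and Shishikura (see \cite{Sh,CPT}).

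\begin{lemma}\label{rees}
There are a neighborhood $U\subset V_0$ of these cycles of $G_0$ and homeomorphisms $h_k$, all equal on $U$ to one holomorphic map sending these cycles to the attracting cycles of $g$, such that $h_k\circ G_0\circ h_k^{-1}\to g$ uniformly.
\end{lemma}

\begin{proof}
We first choose a c-equivalence $(h_0,h_1)$ that is holomorphic on a neighborhood $U$ of all these cycles, with $G_0(\overline U)\subset U$, and with an isotopy $H_t$ from $h_0$ to $h_1$ that is constant on $U\cup\P_{G_0}$.

Only a critical cycle $(x_i)$ that is isolated in $\P_{G_0}$ needs comment, and there the adjustment is standard \cite{CPT}. In B\"ottcher coordinates both maps read $w\mapsto w^{m_i}$. Deform $h_0$ so that near $x_i$ it is a rotation, twisted by a real angle $\alpha_i$. Its lift is then twisted by $\alpha_{i+1}/m_i+\beta_i$, with $\beta_i$ constant. The system $\alpha_i=\alpha_{i+1}/m_i+\beta_i$ has a real solution because $\prod m_i>1$.

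Lifting $H_t$ gives homeomorphisms $h_k$ with $h_k\circ G_0=g\circ h_{k+1}$ and $h_k=h_0$ on $U$. It also gives isotopies from $h_k$ to $h_{k+1}$, whose tracks are lifts by $g^k$ of the tracks of $H_t$. The non-constant tracks of $H_t$ lie in $X=\cbar\smm h_0(U)$.

Choose $m$ such that $g^{-m}(X)$ lies within $r/2$ of $\J$. By uniform continuity there is $n_0$ such that each of these tracks can be cut into $n_0$ pieces whose lifts by $g^m$ have diameter less than $r/2$. Each such lift lies in a ball $B(x,r)$ with $x\in\J$. So (E) gives $\dist(h_k,h_{k+1})\to0$, and $h_k\circ G_0\circ h_k^{-1}=g\circ h_{k+1}\circ h_k^{-1}\to g$.
\end{proof}

Choose a trap $V$ for $g$ with $\overline V\subset h_0(U)$, and let $\de_1$ be given by Theorem \ref{main}. Fix $h=h_k$ such that $\dist(h\circ G_0\circ h^{-1},g)<\de_1/2$. If $G$ is close enough to $G_0$ and is holomorphic on $V_0$, then $h\circ G\circ h^{-1}\in\N_{\de_1}$.

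By an arbitrarily small change of $h$ away from $h^{-1}(\overline V)$, we can make $h$ holomorphic near the finite set $\P'_G$ as well. Then $h\circ G\circ h^{-1}$ is a sub-hyperbolic semi-rational map in $\N_{\de_1}$, with the same Levy cycles and the same realizations as $G$. Theorem \ref{main} completes the proof.\qed

\subsection{Proof of Theorem \ref{bifurcation}}

Let $G\in\H_\de$. All its critical orbits converge to $\A_G$, so $G$ is a sub-hyperbolic semi-rational map and every cycle of $\P_G$ lies in $V$.

We claim that each cycle of $\A_G$ contains a critical point or lies in $\P'_G$. Suppose that a cycle, of period $p$, does neither. Take a very small linearizing disc $D_0$ around one of its points, and a point $w\in D_0\smm G^p(\overline{D_0})$. Let $\P$ be the union of $\P_G$, the cycle, and the forward orbit of $w$. The preimage of $w$ near the cycle is not in $\P$. So the discs $G^i(D_0)$, $0\le i<p$, define a degenerate Levy cycle in $\cbar\smm\P$. Its small parts meet $\A_G$, contrary to Proposition \ref{levy}.

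By the claim $G$ is not Euclidean. By Theorem \ref{main}(a) it is c-equivalent to a rational map $f$, which is unique up to conjugation. By the claim again, every critical orbit of $f$ converges to an attracting cycle, so $f$ is hyperbolic. Also $\#\P_f\ge3$, by Lemma \ref{discs}(2). Thus Theorem \ref{continuity} applies at $G$ with $V_0=V$, and $\Theta$ is continuous. Theorem \ref{main}(b) gives $\Theta(G)\to[g]$ as $G\to g$.

This proves the ``if'' parts of (a) and (b). For (b), note that $\Theta$ sends a path into a single hyperbolic component.

Conversely, let $f_n\to g$ with $[f_n]\in H$. The attracting cycles of the $f_n$ have bounded periods, so they accumulate on non-repelling cycles of $g$, which are attracting. Hence $f_n\in\H_\de$ for large $n$, and $\Theta(f_n)=[f_n]$. This proves (a). For (b) we argue in the same way, after lifting the path to a path in $\Rat_d$ converging to $g$. The lift exists because $\M_d$ is locally the quotient of a slice in $\Rat_d$ by a finite group.\qed

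\subsection{Proofs of Theorem \ref{rigidity} and Corollary \ref{small}}

{\noindent\em Proof of Theorem \ref{rigidity}.} Choose a trap $V'$ with $\overline{V'}\subset V$, and let $\de$ be given by Theorem \ref{algorithm} for $V'$ and a small $\ep'$. Approximate $h$ uniformly by a diffeomorphism $\chi$ that equals $h$ on $V'$. If the approximation is fine enough, $G=\chi^{-1}\circ f\circ\chi$ is $\de$-close to $g$, and it is holomorphic on $V'$.

Let $M$ be the M\"obius map for which $\phi=M\circ\chi$ is normalized. The constant sequence $\phi_k=\phi$ is a Thurston sequence of $G$. Hence $\|\phi\|\le\ep'$, and $M\circ f\circ M^{-1}=\phi\circ G\circ\phi^{-1}$ is close to $g$.\qed

\medskip
{\noindent\em Proof of Corollary \ref{small}.} (a) Here $V=\emptyset$, so the assertion on conjugacy classes is Theorem \ref{rigidity}. In a hyperbolic component, the maps with a critical orbit relation form a relatively closed countable union of proper analytic subsets. The complement is open, dense and connected, and is a single quasi-conformal conjugacy class \cite[\S7]{MS}. Apply the first assertion to this class and to a compact neighborhood of $[g]$ contained in $\mathcal U$.

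(b) By \cite{BE}, the non-Latt\`es maps whose critical points are all strictly preperiodic are dense in the support. They are admissible and have Julia set $\cbar$. For each such $g$, take the ball in $\Rat_d$ of center $g$ and radius $\min(\de,1/n)$, where $\de$ is given by Theorem \ref{rigidity} for $\ep=1/n$. The union $\mathcal U_n$ of these balls meets the support in a dense open subset. Let $f\in\bigcap\mathcal U_n$, and let $f'$ be topologically conjugate to $f$. For each $n$ some M\"obius conjugate of $f'$ lies within $2/n$ of $f$. As $\M_d$ is Hausdorff, $[f']=[f]$.\qed

\section{A barrier for the algorithm}\label{barrier}

\subsection{One step}

\begin{lemma}\label{step}
For every $\ep>0$ there is $\sigma(\ep)>0$ such that, in any Thurston sequence of any branched covering $G$,
$$\|\phi_k\|+\dist(G,g)<\sigma(\ep)\quad\Longrightarrow\quad\|\phi_{k+1}\|<\ep.$$
\end{lemma}

\begin{proof}
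It is enough to show that if $F_n=R_n\circ\psi_n$ converges uniformly to $g$, with $R_n$ rational and $\psi_n$ normalized, then $\psi_n\to id$.

Let $\Omega$ be the critical set of $g$, and let $X$ be a relatively compact domain in $\cbar\smm\Omega$ containing the $a_i$. Take $s>0$ so small that $g$ is injective on $B(x,2s)$ for all $x\in X$. For large $n$ and all $x\in X$, the topological degree of $F_n$ on $B(x,s)$ over the point $g(x)$ is $1$. All local degrees of $F_n$ are positive. So there is a unique point $\chi_n(x)\in B(x,s)$ with $F_n(\chi_n(x))=g(x)$.

The map $\chi_n$ is continuous and injective, and $\chi_n\to id$ because $s$ is arbitrary. The map $u_n=\psi_n\circ\chi_n$ satisfies $R_n\circ u_n=g$, so it is univalent on $X$. It takes the values $a_i$ at points converging to $a_i$. The $u_n$ therefore form a normal family.

Letting $X$ exhaust $\cbar\smm\Omega$, we see that any limit is univalent on $\cbar\smm\Omega$ and fixes the $a_i$. So it is the identity, and $\psi_n\to id$ locally uniformly off $\Omega$. As the $\psi_n$ are homeomorphisms and $\Omega$ is finite, the convergence is uniform on $\cbar$.
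\end{proof}

\subsection{Many steps}

In the next statement it is essential that $\eta$ does not depend on $\ep$.

\begin{proposition}\label{window}
There is $\eta>0$ with the following property. For every $\ep>0$ there are $N\ge1$ and $\de>0$ such that, if $\dist(G,g)<\de$ and $\phi_0,\ldots,\phi_N$ is a Thurston sequence of $G$ whose members are all holomorphic on $V$ and satisfy $\|\phi_k\|\le\eta$, then $\|\phi_N\|<\ep$.
\end{proposition}

{\noindent\em Proof of Theorem \ref{algorithm} using Proposition \ref{window}.} We may assume that $2\ep<\min(\eta,\sigma(\eta))$. Take $N$ and $\de$ from the proposition, with $\de<\sigma(\eta)/2$. Let $G\in\N_\de$.

{\bf 1. The orbit of the identity.} Let $\phi_0=id$. All the $\phi_k$ are holomorphic on $V$. Applying Lemma \ref{step} $N$ times and decreasing $\de$, we get $\|\phi_k\|\le\ep$ for $k\le N$.

Suppose that this bound holds up to some index $k\ge N$. Then $\|\phi_{k+1}\|<\eta$ by Lemma \ref{step}. The proposition, applied to $\phi_{k+1-N},\ldots,\phi_{k+1}$, improves this to $\|\phi_{k+1}\|<\ep$. So $\|\phi_k\|\le\ep$ for all $k$.

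{\bf 2. The other orbits.} Let $\phi_0$ be as in the theorem, with Beltrami coefficient $\mu$. For $t\in[0,1]$ let $\phi_0^t$ be the normalized quasi-conformal map with coefficient $t\mu$, and let $(\phi^t_k)$ be its Thurston sequence. For large $k$ the maps $\phi_k^t$ are holomorphic on $V$.

The map $\phi^t_{k+1}\circ(\phi^s_{k+1})^{-1}$ is a lift of $\phi^t_k\circ(\phi^s_k)^{-1}$ by two rational maps. So all these normalized maps are quasi-conformal, with the same maximal dilatation as $\phi^t_0\circ(\phi^s_0)^{-1}$. This dilatation tends to $1$ uniformly as $|t-s|\to0$. Hence there is $\tau>0$ such that
$$|t-s|\le\tau\quad\Longrightarrow\quad\dist(\phi^t_k,\phi^s_k)\le\ep\ \text{ for all }k.$$

Suppose that $\|\phi^s_k\|\le\ep$ for all large $k$, and that $|t-s|\le\tau$. Then $\|\phi^t_k\|\le2\ep<\eta$ for all large $k$. By the proposition, $\|\phi^t_k\|<\ep$ for all large $k$. Starting from $s=0$, which is Part 1, we reach $t=1$ in finitely many steps.\qed

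\section{Proof of Proposition \ref{window}}\label{core}

\subsection{Choice of $\eta$}

Let $c$ and $\kappa$ be given by Lemma \ref{distortion} for the degree $D$. Fix $a\in(0,1/2)$ with $\kappa(a)\le c/8$, and let $\Lambda$ be a Lipschitz constant for $g$. Choose $\eta\le ar/8$ so small that every component of $V$ has diameter greater than $2\eta$, and that the closed ball in $\Rat_d$ of center $g$ and radius $(\Lambda+2)\eta$ is compact. Note that $\eta\le r/16$.

Suppose that the proposition fails for some $\ep$. There are then $G_n\to g$ and Thurston sequences of length $n$ that contradict it. We number them backwards. This gives normalized homeomorphisms $\psi_{j,n}$, $0\le j\le n$, holomorphic on $V$, and rational maps $S_{j,n}$ such that
$$\psi_{j+1,n}\circ G_n=S_{j,n}\circ\psi_{j,n},\qquad\|\psi_{j,n}\|\le\eta,\qquad\|\psi_{0,n}\|\ge\ep.$$
For large $n$ the maps $S_{j,n}$ lie in the compact ball above. Passing to a subsequence, we may assume that $S_{j,n}\to S_j\in\Rat_d$ for every $j$. We will show that $\psi_{0,n}$ converges to the identity along a subsequence, which is a contradiction.

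\subsection{Equicontinuity}

\begin{lemma}\label{equi}
For each $j$ the family $(\psi_{j,n})_n$ is equicontinuous.
\end{lemma}

\begin{proof}
The argument is the same for all $j$, so take $j=0$. Set $\Phi_{m,n}=S_{m-1,n}\circ\cdots\circ S_{0,n}$. Then
\begin{equation}\label{conj}
\Phi_{m,n}\circ\psi_{0,n}=\psi_{m,n}\circ G_n^m.
\end{equation}
Given $z$, we need a neighborhood of $z$ whose image by $\psi_{0,n}$ is small for all large $n$.

Let $z$ be in the Fatou set, with $g^m(z)\in V$. The maps $\psi_{m,n}$ form a normal family on $V$. So for a small disc $U$ around $z$ and for large $n$, the connected set $\psi_{0,n}(U)$ has a small image under $\Phi_{m,n}$. As $\Phi_{m,n}$ converges uniformly to a non-constant rational map, $\psi_{0,n}(U)$ is small.

Let now $z\in\J$ and $p\ge1$. By (C) and (E) there are good times $m_1<\cdots<m_p$ such that, with $W_i=W_{m_i}(z,r)$ and $U_i=W_{m_i}(z,r/2)$, we have $\overline{W_{i+1}}\subset U_i$. Set $x_i=g^{m_i}(z)$, and take $n$ so large that $\dist(G_n^{m_i},g^{m_i})<r/8$ for all $i\le p$. The sets
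$$Z_i=\{y\in W_i\smm\overline{U_i}\ |\ G_n^{m_i}(y)\in B(x_i,7r/8)\}$$
are disjoint. Over any point of $B(x_i,7r/8)$, the maps $G_n^{m_i}$ and $g^{m_i}$ have the same topological degree on $W_i$, which is at most $D$. So $G_n^{m_i}$ is at most $D$-to-one on $Z_i$. By \eqref{conj}, $\Phi_{m_i,n}$ is at most $D$-to-one on $\psi_{0,n}(Z_i)$, with values in $B(x_i,r)$.

Define a conformal metric $\rho$ to be the pull-back of the spherical metric by $\Phi_{m_i,n}$ on each $\psi_{0,n}(Z_i)$, and $0$ elsewhere. Its area is at most $pD\pi r^2$.

A curve from $U_p$ to the complement of $W_1$ contains, for each $i$, an arc in $Z_i$ whose $G_n^{m_i}$-image runs from $B(x_i,5r/8)$ to $\partial B(x_i,7r/8)$. By \eqref{conj}, the $\psi_{0,n}$-image of this arc has $\rho$-length at least $r/4-2\eta\ge r/8$. The extremal distance between $\psi_{0,n}(U_p)$ and the complement of $\psi_{0,n}(W_1)$ is therefore at least $p/(64\pi D)$.

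The second set contains a hemisphere, and the first is connected. So the diameter of $\psi_{0,n}(U_p)$ is bounded, for large $n$, by a quantity that tends to $0$ as $p\to\infty$.
\end{proof}

Passing to a subsequence, we get uniform limits $\psi_j$, $j\ge 0$. They fix the $a_i$, are holomorphic on $V$, and satisfy
\begin{equation}\label{limit}
\psi_{j+1}\circ g=S_j\circ\psi_j,\qquad\|\psi_j\|\le\eta.
\end{equation}
By the choice of $\eta$, they are non-constant on each component of $V$. We set $\Phi_m=S_{m-1}\circ\cdots\circ S_0$.

\subsection{Quasi-conformality}

\begin{lemma}\label{qc}
There is $K$ such that every $\psi_j$ is a $K$-quasi-conformal homeomorphism, holomorphic on the Fatou set of $g$.
\end{lemma}

\begin{proof}
Again we may take $j=0$. The relation $\Phi_m\circ\psi_0=\psi_m\circ g^m$ shows that $\psi_0$ is holomorphic on the Fatou set.

As a uniform limit of homeomorphisms of the sphere, $\psi_0$ is onto and has connected fibers. Let $Y$ be a fiber. For each $m$ the set $g^m(Y)$ lies in a fiber of $\psi_m$, so its diameter is at most $2\eta<r$. If $Y$ contains a point $z\in\J$, then $Y\subset W_m(z,r)$ for all $m$, and $Y$ is a point by (E). Otherwise $g^m(Y)\subset V$ for some $m$. There $\psi_m$ has discrete fibers, so $Y$ is again a point. Thus $\psi_0$ is a homeomorphism, and so is every $\psi_j$.

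For the dilatation we follow Przytycki and Rohde \cite{PR}. We use the theorem of Heinonen and Koskela \cite{HK}: a homeomorphism $\psi$ of a plane domain is $K(H)$-quasi-conformal if at \emph{every} point $z$
$$\liminf_{s\to0}\ \frac{\max_{|w-z|=s}|\psi(w)-\psi(z)|}{\min_{|w-z|=s}|\psi(w)-\psi(z)|}\le H.$$
On the Fatou set this holds with $H=1$.

Let $z\in\J$, and let $m$ be a good time. Set $x=g^m(z)$, $W(t)=W_m(z,tr)$ and $\ell=\dist(z,\partial W(1))$. By Lemma \ref{distortion}, for $s=c\ell/4$ we have
\begin{equation}\label{source}
W(a)\subset B(z,s/2)\subset B(z,2s)\subset W(1/2).
\end{equation}

Set $z'=\psi_0(z)$ and $x'=\psi_m(x)$. Let $W'(t)$ be the component of $\Phi_m^{-1}(B(x',t(r-2\eta)))$ containing $z'$, and let $\ell'=\dist(z',\partial W'(1))$. Since $\|\psi_m\|\le\eta$,
$$B(x',u-2\eta)\subset\psi_m(B(x,u))\subset B(x',u+2\eta)\quad\text{for all }u.$$
So $W'(1)\subset\psi_0(W(1))$. Therefore $\Phi_m$ has degree at most $D$ on $W'(1)$, and $W'(1)$ has diameter less than $1$ and is simply connected by the maximum principle. As $\eta\le ar/8$ and $\eta\le r/16$, we also get
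$$W'(a/2)\subset\psi_0(W(a)),\qquad\psi_0(W(1/2))\subset W'(3/4).$$
Combining this with \eqref{source} and Lemma \ref{distortion},
$$B(z',ca\ell'/2)\subset\psi_0(B(z,s/2))\subset\psi_0(B(z,2s))\subset B(z',\kappa(3/4)\ell').$$
By (E), $s\to0$ along the good times. So the hypothesis of Heinonen and Koskela holds in any conformal chart, with $H$ depending only on $D$.
\end{proof}

\subsection{Conformality}

The last step adapts to sequences of maps the blow-up argument for invariant line fields in \cite[Thm.~3.17]{Mc}.

\begin{lemma}\label{conformal}
The map $\psi_0$ is the identity.
\end{lemma}

\begin{proof}
As $\psi_0$ is normalized and quasi-conformal, it suffices to show that it is conformal almost everywhere. Otherwise there is a point $z$, necessarily in $\J$, at which $\psi_0$ has a derivative $L$ that is invertible and not conformal. We work in charts around $z$ and $\psi_0(z)$ that are isometric at these points.

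{\bf 1. Blowing up.} Let $m_i\to\infty$ be good times for $z$, and set $\ell_i=\dist(z,\partial W_{m_i}(z,r))$. Then $\ell_i\to0$. On the disc $\Delta=\{|w|<1/2\}$ define
$$h_i(w)=g^{m_i}(z+\ell_iw),\qquad L_i(w)=\frac{\psi_0(z+\ell_iw)-\psi_0(z)}{\ell_i}.$$
We have $L_i\to L$. The map $h_i$ takes its values in a ball of radius $r$, so along a subsequence $h_i\to h$ locally uniformly.

Choose $t$ with $\kappa(t)<1/8$. By Lemma \ref{distortion}, $h_i(\{|w|\le1/4\})$ is not contained in $B(h_i(0),tr)$. So $h$ is not constant.

By Lemma \ref{qc} and compactness we may also assume that, for every $j\ge0$, $\psi_{m_i+j}\to\chi_j$ and $S_{m_i+j}\to T_j$. The $\chi_j$ are quasi-conformal, are holomorphic on $V$, and satisfy $\chi_{j+1}\circ g=T_j\circ\chi_j$. By \eqref{limit},
$$\psi_{m_i}\circ h_i\circ L_i^{-1}(u)=\Phi_{m_i}(\psi_0(z)+\ell_iu),$$
which is holomorphic in $u$. So $\chi_0\circ h\circ L^{-1}$ is holomorphic. Set $H_j=g^j\circ h$. It follows that
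\begin{equation}\label{flat}
\chi_j\circ H_j\circ L^{-1}\ \text{ is holomorphic for every }j\ge0.
\end{equation}

If $V\neq\emptyset$, the Fatou set is dense, and $H_j(\Delta)$ meets $V$ for some $j$. On $H_j^{-1}(V)$ the map $\chi_j\circ H_j$ is holomorphic and non-constant. Then \eqref{flat} forces $L$ to be conformal, a contradiction. So $\J=\cbar$, and there is $j_0$ such that $H_j(\Delta)=\cbar$ for all $j\ge j_0$.

{\bf 2. The map $g$ is a Latt\`es map.} Let $j\ge j_0$. By \eqref{flat}, the Beltrami differential of $\chi_j$ pulls back by $H_j$ to that of $L$, which is a non-zero constant. So it defines a line field on $\cbar$ whose pull-back by $H_j$ is constant.

Let $y=H_j(w)$, and let $e$ be the local degree of $H_j$ at $w$. The local deck group at $w$ preserves the constant line field, so $\exp(2\pi i/e)$ is real. If $e=1$ the line field is continuous at $y$. If $e=2$ it has an isolated singularity of index $1/2$ at $y$. Hence $e$ depends only on $j$ and $y$, and we write $e=e_j(y)\in\{1,2\}$. By the Poincar\'e--Hopf formula, the set $Q_j=\{y\ |\ e_j(y)=2\}$ has exactly four points.

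Since $H_{j+n}=g^n\circ H_j$, we have
\begin{equation}\label{orbifold}
e_{j+n}(g^n(y))=e_j(y)\cdot\deg_y g^n\quad\text{for all }y.
\end{equation}
So the critical values of $g^3$ lie in $Q_{j+3}$. Conversely, a point of $Q_{j+3}$ that is not a critical value of $g^3$ would have $d^3>4$ preimages, all in $Q_j$. Thus $Q_{j+3}$ is the set of critical values of $g^3$, and it does not depend on $j$.

Now \eqref{orbifold}, with $n=1$ and $j$ large, says that $g$ is a self-covering of an orbifold of signature $(2,2,2,2)$. So $g$ is a Latt\`es map, which contradicts admissibility.
\end{proof}

Since $\|\psi_0\|=\lim\|\psi_{0,n}\|\ge\ep$, Lemma \ref{conformal} gives the desired contradiction. This proves Proposition \ref{window}, and with it all the results of the paper.\qed

\appendix
\section{Distortion under maps of bounded degree}

The following estimate is well known (compare \cite{PR}).

\begin{lemma}\label{distortion}
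For every $D\ge1$ there are $c\in(0,1)$ and a function $\kappa:(0,3/4]\to(0,\infty)$, with $\kappa(t)\to0$ as $t\to0$, with the following property. Let $W$ be a simply connected domain of diameter at most $1$, and let $\Phi:W\to B(x,s)$, $s\le1$, be a proper holomorphic map of degree at most $D$ with $\Phi(z)=x$. Let $\ell=\dist(z,\partial W)$, and let $W(t)$ be the component of $\Phi^{-1}(B(x,ts))$ containing $z$. Then
$$B(z,ct\ell)\subset W(t)\subset B(z,\kappa(t)\ell)\quad\text{for }0<t\le3/4.$$
\end{lemma}

\begin{proof}
After rotations, $z=x=0$, and the spherical and Euclidean metrics are comparable on both domains. The first inclusion is the Schwarz lemma on $B(z,\ell)$.

For the second, uniformize $W$ and rescale the image, so that $\Phi$ becomes a Blaschke product $\beta$ of degree at most $D$ with $\beta(0)=0$. Then $|\beta|<t$ on $W(t)$. Suppose that $W(t)$ contains a point at hyperbolic distance $R$ from $0$. Being connected, it contains a point at distance at least $R/(3D)$ from every zero of $\beta$. At that point $|\beta|\ge\tanh(R/(6D))^D$. So $R\le6D\operatorname{artanh}(t^{1/D})$, and the Koebe distortion theorem gives the result.
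\end{proof}

\end{document}
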